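\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{defi}[thrm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Wiener Criteria at $\infty$ for the Minimal Surface Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the unbounded convex domains $\Omega\subsetneq\R^n$ in which every bounded continuous boundary function has exactly one bounded extension solving the minimal surface equation. They are those for which $\int^\infty t\,|\Omega\cap B_t|^{-1}\dd t$ diverges. In particular, and unlike in the plane, uniqueness fails for smooth bounded data in every convex cone of dimension $n\ge3$. In a half-space of $\R^3$, uniform continuity of the data along a set $E$ restores uniqueness precisely when the unit neighbourhood of $E$ satisfies Wiener's test at $\infty$.
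\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be an unbounded convex open set. This paper decides when the Dirichlet problem for the minimal surface equation
\begin{equation}\label{DP}\tag{DP}
\left\{\begin{array}{rll}
\Div\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}&=0&\quad\text{in }\Omega,\\[10pt]
u&=f&\quad\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
has only one bounded solution. The datum $f$ lies in the space $C_b(\partial\Omega)$ of bounded continuous functions, and solutions are classical, $u\in C^2(\Omega)\cap C(\overline\Omega)$. In the plane the bounded solution is always unique \cite{Mik,Hwa,CK}. For $n\ge3$ uniqueness is known when $f$ is uniformly continuous \cite{JWZ}, and the general case has been open. We show that uniqueness can fail, and we characterise its failure by Wiener-type tests at infinity. Our model is the criterion of Abdulla and Brazke \cite{AB} for linear degenerate elliptic equations.

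\medskip

We need some terminology. Translate $\Omega$ so that $0\in\overline\Omega$, and put
\[
\Omega_t\coloneqq\Omega\cap B_t,\qquad V(t)\coloneqq|\Omega_t|.
\]
A bounded function $u$ on $\Omega$ \emph{has the value $c$ at $\infty$} if $\fint_{\Omega_t}|u-c|\dd x\to0$ as $t\to\infty$. Problem \eqref{DP} always has a bounded solution, and it has either one or infinitely many (Proposition \ref{prop:dichotomy}). The question is thus the following: \emph{do the values on $\partial\Omega$ determine a bounded minimal graph, or can its value at $\infty$ still be chosen?} The next definition is adapted from \cite{A07,A12,AB}.

\begin{defi}
We call $\infty$ regular for $\Omega$ if \eqref{DP} has exactly one bounded solution for every $f\in C_b(\partial\Omega)$, and irregular otherwise.
\end{defi}

\begin{thrm}\label{thm:main}
Let $\Omega\subsetneq\R^n$ be unbounded, convex and open. The following conditions are equivalent:
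\begin{enumerate}
\item $\infty$ is regular (resp.\ irregular) for $\Omega$.
\item There is no (resp.\ there is a) function $f\in C^\infty(\R^n)$ with $|f|\le1$ such that, for every $c\in[-1,1]$, problem \eqref{DP} has a bounded solution with the value $c$ at $\infty$.
\item The integral
\begin{equation}\label{eq:volume}
\int_1^\infty\frac{t}{V(t)}\dd t
\end{equation}
diverges (resp.\ converges).
\item The sum $\sum_{k\ge1}4^k/V(2^k)$ diverges (resp.\ converges).
\end{enumerate}
\end{thrm}

Thus $\infty$ is irregular for every open convex cone $\Omega\subsetneq\R^n$ with $n\ge3$, for instance for a half-space or an octant of $\R^3$. For the slab $\R^{n-1}\times(0,1)$ it is regular if and only if $n\le3$. For $\{x_n>|x'|^q\}$, $q\ge1$, it is regular if and only if $q\ge n-1$. By the scaling $u\mapsto a\,u(\cdot/a)$, the data in the irregular case can be taken arbitrarily small in the supremum norm.

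\medskip

By \cite{JWZ}, the data responsible for irregularity cannot be uniformly continuous. Our second question is \emph{on how large a part of the boundary uniform continuity is needed}. We study it in $\R^n_+=\{x_n>0\}$, $n\ge3$.

\begin{defi}
Let $E\subset\partial\R^n_+$. A function $f\in C_b(\partial\R^n_+)$ is uniformly continuous along $E$ if for every $\varepsilon>0$ there is $r>0$ such that $|f(x)-f(y)|\le\varepsilon$ whenever $x\in E$, $y\in\partial\R^n_+$ and $|x-y|\le r$.
\end{defi}

Write $E^r\coloneqq\{x\in\R^n:\dist(x,E)\le r\}$ and $A_k\coloneqq\{2^{k-1}\le|x|\le2^k\}$, and let $\capac$ be the Newtonian capacity in $\R^n$.

\begin{thrm}\label{thm:wiener}
Let $\Omega=\R^n_+$, $n\ge3$, and $E\subset\partial\Omega$. The following conditions are equivalent:
\begin{enumerate}
\item The Wiener sum
\begin{equation}\label{eq:wiener}
\sum_{k=1}^\infty2^{-k(n-2)}\capac(E^1\cap A_k)
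\end{equation}
diverges.
\item For every $f\in C_b(\partial\Omega)$ that is uniformly continuous along $E$, the difference of any two bounded solutions of \eqref{DP} tends to $0$ uniformly as $x_n\to\infty$.
\end{enumerate}
If $n=3$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item For every $f\in C_b(\partial\Omega)$ that is uniformly continuous along $E$, problem \eqref{DP} has exactly one bounded solution.
\end{enumerate}
For every $n\ge3$, if \eqref{eq:wiener} converges, there is a smooth bounded $f$, vanishing on $E^1\cap\partial\Omega$, with infinitely many bounded solutions.
\end{thrm}

For example, let $n=3$ and $E=\{(j\log^\beta j,0,0):j\ge2\}$ with $\beta\ge0$. The set $E^1\cap A_k$ is made up of about $2^kk^{-\beta}$ unit balls. Subadditivity, and an estimate of the potential of the uniform measure on these balls, show that its capacity is comparable to $2^k/(k+k^\beta)$. So (3) holds if and only if $\beta\le1$. In particular, uniform continuity along a single ray is enough for uniqueness in $\R^3_+$. We do not know whether (1) implies (3) when $n\ge4$.

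\subsection{Historical remarks}
Wiener's test at $\infty$ describes the sets that Brownian motion or random walk visits at arbitrarily large times; see \cite{IM}. Abdulla \cite{A07,A12} used it to characterise uniqueness of bounded solutions for the Laplacian and for uniformly elliptic equations in arbitrary open sets. Abdulla and Brazke \cite{AB} extended the result to equations with power weights. In their approach $\infty$ is a boundary point to which a value is assigned. When the Wiener sum converges, the capacitary potentials of the dyadic pieces of the exterior set add up to a barrier, and this barrier shows that the assigned value survives in the solution. We follow this scheme, and the barrier itself is the starting point of Proposition \ref{prop:thin}. The linear criterion gives uniqueness in every convex domain $\Omega\subsetneq\R^n$, $n\ge3$, because the complement contains a half-space. Theorem \ref{thm:main} shows that minimal graphs behave differently.

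\medskip

The uniqueness question for minimal graphs over unbounded domains goes back to Nitsche \cite{Nit}, who raised it for planar sectors. Miklyukov \cite{Mik}, Hwang \cite{Hwa}, and Collin and Krust \cite{CK} proved uniqueness of bounded solutions in planar domains. For unbounded data uniqueness already fails in the plane \cite{Col}. The integral method of \cite{Mik,Hwa,CK} works in any dimension in domains of small growth; see Impera, Pigola and Setti \cite{IPS}. Hence the implication from divergence of \eqref{eq:volume} to uniqueness is known in substance, and our contribution to Theorem \ref{thm:main} is the converse. The integral \eqref{eq:volume} is the familiar volume test for recurrence \cite{Gri}.

In higher dimensions Massari and Miranda \cite{MM} obtained existence in unbounded convex domains for continuous data. Edelen and Wang \cite{EW} proved that affine data give affine solutions. The closest earlier work is that of Jiang, Wang and Zhu \cite{JWZ}. They record the uniqueness problem in higher dimensions as unsolved, and they treat data that are the sum of a linear function and a bounded uniformly continuous one. For such data the solution is unique unless $\Omega$ is a half-space, where the graphs of all solutions form a foliation. Theorem \ref{thm:main} identifies the domains in which uniform continuity can be dropped for bounded solutions. Theorem \ref{thm:wiener} gives its sharp replacement in $\R^3_+$.

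\medskip

The mechanism behind non-uniqueness is visible in Scherk's graph $\operatorname{arsinh}(\sin x_1/\sinh x_2)$ over a half-plane, and in the theory of Jenkins and Serrin \cite{JS}. The flux of a minimal graph is at most $1$ per unit area. If the data are $+\infty$ on one half of the boundary and $-\infty$ on the other, the flux is saturated and constants can be added to the solution. We show that smooth data oscillating fast enough between $+1$ and $-1$ have almost the same effect: seen from the interior, the boundary satisfies a Neumann condition. The defect in this condition can be made summable over the dyadic annuli.

\subsection{Notation}
We write $x=(x',x_n)$, $B_t=B_t(0)$, and $G_t=G\cap B_t$ for an open set $G$. Lebesgue measure is $|\cdot|$, and $\HH$ is $(n-1)$-dimensional Hausdorff measure. We put
\[
T(\xi)\coloneqq\frac{\xi}{\sqrt{1+|\xi|^2}},\qquad Tu\coloneqq T(\nabla u),\qquad\Phi(s)\coloneqq\min\{s,s^2\}.
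\]
A \emph{solution in $G$} is a function $u\in C^2(G)\cap C(\overline G)$ with $\Div Tu=0$. A function is \emph{admissible} in a bounded open set $G$ if it is continuous in $\overline G$, locally Lipschitz in $G$, and has integrable gradient. The constant $C$ may change from line to line.

\section{Preliminaries}

Put $e(\xi,\zeta)\coloneqq(T(\xi)-T(\zeta))\cdot(\xi-\zeta)$. The matrix $DT(\xi)$ is symmetric, with eigenvalues in $[(1+|\xi|^2)^{-3/2},1]$. Integrating it along the segment from $\zeta$ to $\xi$ shows that $e(\xi,\zeta)>0$ for $\xi\ne\zeta$, and that
\begin{align}
|T(\xi)-T(\zeta)|^2&\le e(\xi,\zeta),\label{eq:e1}\\
|\xi-\zeta|^2&\le(1+L^2)^{3/2}e(\xi,\zeta)&&\text{if }|\xi|,|\zeta|\le L,\label{eq:e2}\\
|T(\xi)-T(\zeta)-(\xi-\zeta)|&\le\tfrac32L^2|\xi-\zeta|&&\text{if }|\xi|,|\zeta|\le L,\label{eq:e3}\\
\Phi(|\xi-\zeta|)&\le12\,e(\xi,\zeta)&&\text{if }|\zeta|\le1.\label{eq:e4}
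\end{align}
For \eqref{eq:e4}, keep only the part of the segment within distance $1$ of $\zeta$. We also have
\begin{equation}\label{eq:e5}
T(\xi)\cdot\xi\ge\max\{0,|\xi|-1\}.
\end{equation}

\subsection{Minimal Graphs over Convex Sets}
We use two classical results.
\begin{itemize}
\item[(A)] If $G$ is a bounded convex open set and $g\in C(\partial G)$, there is a solution in $G$ equal to $g$ on $\partial G$ (\cite{Mir}; see also \cite[Chapters 14 and 15]{Giu}). Two solutions in a bounded open set that are ordered on its boundary are ordered inside.
\item[(B)] If $u$ is a solution in $B_d(x)$ and $|u|\le M$, then the derivatives of $u$ at $x$ of orders $1,2,3$ are bounded in terms of $n,M,d$ (\cite{BDM}; see \cite[Corollary 16.7]{GT}).
\end{itemize}
If $d\ge1$ in (B), then
\begin{equation}\label{eq:grad}
|\nabla u(x)|\le C(n,M)/d.
\end{equation}
Indeed, $u(x+d\,\cdot)/d$ is a solution in $B_1$ bounded by $M/d\le M$. By (B) it solves in $B_{1/2}$ a linear uniformly elliptic equation with controlled Lipschitz coefficients, and the Schauder estimate gives \eqref{eq:grad}.

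\begin{lemma}\label{lem:flux}
A solution $u$ in a bounded convex open set $G$ is admissible, and
\[
\int_GTu\cdot\nabla\varphi\dd x\le\int_{\partial G}|\varphi|\dd\HH\qquad\text{for every admissible }\varphi.
\]
\end{lemma}
\begin{proof}
Shrink $G$ about an interior point by a factor $\theta<1$. On the smaller set the inequality follows from the divergence theorem and $|Tu|\le1$. Taking $\varphi=u$ and using \eqref{eq:e5}, we get $\nabla u\in L^1(G)$. Now let $\theta\to1$.
\end{proof}

\begin{lemma}\label{lem:modulus}
For $M,r,\varepsilon>0$ there is $\delta=\delta(n,M,r,\varepsilon)\in(0,r)$ with the following property. Let $x_0\in\partial\Omega$, and let $u$ be a solution in $\Omega\cap B_r(x_0)$ with $|u|\le M$ and $|u-u(x_0)|\le\varepsilon$ on $\partial\Omega\cap B_r(x_0)$. Then $|u-u(x_0)|\le2\varepsilon$ in $\Omega\cap B_\delta(x_0)$.
\end{lemma}
\begin{proof}
Let $H\supset\Omega$ be an open half-space with $x_0\in\partial H$. Let $b\ge0$ be the solution in $H\cap B_r(x_0)$ with boundary values $2M|x-x_0|/r$. By comparison, $|u-u(x_0)|\le\varepsilon+b$. The function $b$ is continuous, vanishes at $x_0$, and up to a rigid motion depends only on $n,M,r$.
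\end{proof}

The next lemma follows from (B), which gives compactness inside $\Omega$, and from Lemma \ref{lem:modulus}, which gives equicontinuity at each boundary point.

\begin{lemma}\label{lem:compact}
Let $f\in C_b(\partial\Omega)$ and $R_j\to\infty$. Let $u_j$ be uniformly bounded solutions in $\Omega_{R_j}$ with $u_j=f$ on $\partial\Omega\cap B_{R_j}$. Then a subsequence converges locally uniformly in $\Omega$ to a bounded solution of \eqref{DP}.
\end{lemma}

\subsection{Volume Growth and Values at \texorpdfstring{$\infty$}{infinity}}
Let $G$ be an unbounded convex open set. There is a unit vector $\omega$ with $G+s\omega\subset G$ for all $s>0$. Then $G_t+2t\omega\subset G_{3t}\setminus G_t$. Moreover, dilating about a point $x_0\in\overline G$ shows that $|G\cap B_t(x_0)|/t^n$ is non-increasing in $t$. Therefore
\begin{equation}\label{eq:doubling}
|G_{3t}|\ge2|G_t|\quad\text{for all }t>0,\qquad|G_{2t}|\le4^n|G_t|\quad\text{for all large }t.
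\end{equation}
It follows that neither the convergence of \eqref{eq:volume} nor the value at $\infty$ depends on the choice of origin. Conditions (3) and (4) of Theorem \ref{thm:main} are equivalent because $V$ is monotone.

The following lemma transports a value from a large sphere to smaller balls, with a bound that does not depend on the sphere.

\begin{lemma}\label{lem:anchor}
Let $G$ be an unbounded convex open set and $V_j\coloneqq|G_{2^j}|$. Suppose that $\tau_m\coloneqq\sum_{j\ge m}4^j/V_j$ is finite for large $m$. There are $m_0$ and $C$, depending only on $G$, such that if $z$ is admissible in $G_R$ and
\[
\int_{G_R}\Phi(|\nabla z|)\dd x+\int_{G\cap\partial B_R}|z|\dd\HH\le K,
\]
then
\[
\fint_{G_{2^m}}|z|\dd x\le C\big(K\tau_m+\sqrt{K\tau_m}\,\big)\qquad\text{whenever }m\ge m_0\text{ and }2^m\le R.
\]
\end{lemma}
\begin{proof}
Choose $m_0\ge0$ so that $V_{m_0}>0$ and \eqref{eq:doubling} holds for $t\ge2^{m_0}$. Extend $z$ by zero to $G$. Then $z\in BV(G)$ and $|Dz|=\mu+b\dd x$, where $\mu(G)\le K$ and $\int_Gb^2\le K$. Here $b=|\nabla z|\mathbf 1_{\{|\nabla z|\le1\}}$, and $\mu$ contains the rest of the gradient and the jump across $\partial B_R$.

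Let $z_j$ be the mean of $z$ over $G_{2^j}$. The $L^1$ Poincar\'e inequality holds in a bounded convex set with half the diameter as constant \cite{AD}. Hence
\[
\fint_{G_{2^j}}|z-z_j|\dd x\le\frac{2^j}{V_j}|Dz|(G_{2^j}).
\]
Since $V_{j+1}\le4^nV_j$ and $z_j\to0$, telescoping gives
\begin{equation}\label{eq:telescope}
\fint_{G_{2^m}}|z|\dd x\le C\sum_{j\ge m}\frac{2^j}{V_j}\Big(K+\int_{G_{2^j}}b\dd x\Big).
\end{equation}
Let $\beta_{m_0}$ be the $L^2$ norm of $b$ on $G_{2^{m_0}}$, and for $i>m_0$ let $\beta_i$ be its $L^2$ norm on $G_{2^i}\setminus G_{2^{i-1}}$. By \eqref{eq:doubling}, $V_i\le2^{1-(j-i)/2}V_j$ for $i\le j$. Thus
\[
\int_{G_{2^j}}b\dd x\le\sum_{i=m_0}^jV_i^{1/2}\beta_i\le2V_j^{1/2}\tilde\beta_j,\qquad\tilde\beta_j\coloneqq\sum_{i=m_0}^j2^{-(j-i)/4}\beta_i.
\]
Young's convolution inequality gives $\sum_j\tilde\beta_j^2\le CK$. Insert this in \eqref{eq:telescope} and apply the Cauchy--Schwarz inequality.
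\end{proof}

\subsection{Wiener Sum}
Let $n\ge3$. For a compact set $K\subset\R^n$, the capacity $\capac(K)$ is the infimum of $\int|\nabla\varphi|^2$ over compactly supported Lipschitz functions with $\varphi\ge1$ on $K$. The capacitary potential $\hat R^K$ is the Newtonian potential of a measure of mass $\capac(K)$ carried by $K$. It equals $1$ almost everywhere on $K$, and it has the symmetries of $K$; see \cite[Chapter 5]{AG}.

\begin{lemma}\label{lem:radius}
The convergence of $\sum_k2^{-k(n-2)}\capac(E^r\cap A_k)$ does not depend on $r>0$.
\end{lemma}
\begin{proof}
Given $r,r'>0$, cover $\overline B_{r+1}$ by finitely many balls $B_{r'}(a_i)$. Then $E^r\subset\bigcup_i(E^{r'}+a_i)$. For large $k$ we have $A_k-a_i\subset A_{k-1}\cup A_k\cup A_{k+1}$. The claim follows because capacity is subadditive and translation invariant.
\end{proof}

\section{Proof of the Main Theorems}

The proof consists of six propositions. The first is the nonlinear counterpart of the alternative between one and infinitely many solutions in \cite{AB}.

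\begin{prop}\label{prop:dichotomy}
For every $f\in C_b(\partial\Omega)$, problem \eqref{DP} has either exactly one bounded solution or infinitely many.
\end{prop}
\begin{proof}
For existence, extend $f$ to a bounded continuous function on $\R^n$, solve in $\Omega_R$ with these boundary values, and apply Lemma \ref{lem:compact}.

Suppose that $u,v$ are bounded solutions with $u(x_0)<t<v(x_0)$. For $R>|x_0|$ and $s\in[0,1]$, let $u_{R,s}$ be the solution in $\Omega_R$ with boundary values $(1-s)u+sv$. By comparison, $u_{R,s}(x_0)$ is continuous in $s$, so it equals $t$ for some $s$. Lemma \ref{lem:compact} then gives a bounded solution of \eqref{DP} with the value $t$ at $x_0$.
\end{proof}

The second proposition is the integral argument of \cite{Mik,Hwa,CK}, in the form that we need.

\begin{prop}\label{prop:parabolic}
Let $G\subsetneq\R^n$ be open, with $0\in\overline G$ and $\sum_{k\ge1}4^k/|G_{2^k}|=\infty$. If $u,v$ are bounded solutions in $G$ and $u\le v$ on $\partial G$, then $u\le v$ in $G$.
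\end{prop}
\begin{proof}
Let $a_k=4^k/|G_{2^k}|$, and let $\eta_k$ be the radial function equal to $1$ on $B_{2^{k-1}}$, to $0$ outside $B_{2^k}$, and affine in $|x|$ in between. Then $\eta\coloneqq\sum_{k=m}^la_k\eta_k\big/\sum_{k=m}^la_k$ equals $1$ on $B_{2^{m-1}}$, and
\[
\int_G|\nabla\eta|^2\dd x\le4\Big(\sum_{k=m}^la_k\Big)^{-1}.
\]
Fix $\tau>0$. Put $w=(u-v-\tau)_+$, $M=\sup w$ and $\sigma=Tu-Tv$. The function $\eta^2w$ has compact support in $G$, and $\Div\sigma=0$. Using \eqref{eq:e1} we obtain
\[
\int_G\eta^2\sigma\cdot\nabla w=-2\int_G\eta w\,\sigma\cdot\nabla\eta\le2M\Big(\int_G\eta^2\sigma\cdot\nabla w\Big)^{1/2}\Big(\int_G|\nabla\eta|^2\Big)^{1/2}.
\]
Let $l\to\infty$ and then $m\to\infty$. It follows that $\sigma\cdot\nabla w=0$, and hence $\nabla w=0$, almost everywhere. Since $w=0$ on $\partial G$, we get $w\equiv0$. Finally let $\tau\to0$.
\end{proof}

We now construct the oscillating data. If $u$ had zero flux through $\partial\Omega\setminus F$ and $\varphi$ vanished on $F$, the flux of $u$ against $\varphi$ would come only from the sphere $\partial B_R$. Inequality \eqref{eq:neumann} below says that this remains true outside a thin layer $Z$, up to an error that is independent of $R$.

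\begin{prop}\label{prop:data}
Let $F\subset\partial\Omega$ be closed, possibly empty, and let $N\subset\R^n$ be an open set containing $\partial\Omega$. There are
\begin{itemize}
\item a function $f\in C^\infty(\R^n)$ with $|f|\le1$ and $f=0$ on $F$,
\item an open set $Z\subset\Omega\cap N$ with $|Z|\le1$,
\item radii $R_k\to\infty$,
\end{itemize}
with the following property. Let $R=R_k$, and let $u$ be a solution in $\Omega_R$ whose restriction to $\partial\Omega\cap B_R$ is $f$ or $-f$. Let $\psi\in C^1(\R^n)$ satisfy $|\psi|\le1$, $|\nabla\psi|\le1$, and $\psi\ge0$ on $F$. Then $\varphi\coloneqq(u-\psi)_+$ satisfies
\begin{equation}\label{eq:neumann}
\int_{\Omega_R\setminus Z}Tu\cdot\nabla\varphi\dd x\le4+\int_{\Omega\cap\partial B_R}\varphi\dd\HH.
\end{equation}
\end{prop}
\begin{proof}
\textit{Step 1: One oscillation.} Fix $\eta\in(0,\frac12)$ and a point at which $\partial\Omega$ has a tangent plane; $\HH$-almost every boundary point is of this kind. In suitable orthonormal coordinates $y$ centred there, $\Omega$ is locally $\{y_n>h(y')\}$, where $h$ is convex, $h(0)=0$ and $\nabla h(0)=0$. By convexity, for all small $r$ this description is valid for $|y|<4r$, with $h$ being $\eta$-Lipschitz on $\{|y'|<4r\}$. The map $\Psi(y)=(y',y_n+h(y'))$ preserves volume and is $(1+\eta)$-Lipschitz. Put\[
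B\coloneqq\{|y|<(1+\eta)r\},\qquad Z_B\coloneqq\Psi(\{|y|<r,\ y_n>0\})\subset\Omega\cap B,\qquad D\coloneqq\{|y'|<r\}.
\]
With $|D|$ denoting the measure of $D$ in $\R^{n-1}$, we have
\begin{equation}\label{eq:area}
|D|\le\HH(\partial\Omega\cap\overline B)\le(1+\eta)^n|D|,\qquad|Z_B|\le C(n)\,r\,\HH(\partial\Omega\cap\overline B).
\end{equation}
Choose a compact set $D^+\subset D\cap\{y_1>0\}$ with $|D^+|\ge(1-\eta)|D|/2$, and let $D^-$ be its mirror image in $\{y_1=0\}$. The sets $K^\pm\coloneqq\Psi(D^\pm\times\{0\})$ are disjoint compact subsets of $\partial\Omega\cap B$. Fix $f_B\in C_c^\infty(B)$ with $|f_B|\le1$ and $f_B=\pm1$ on $K^\pm$.

Let $\varphi$ be admissible in $\Omega\cap B$. Suppose that $0\le\varphi\le2$ on $\partial\Omega\cap\overline B$, and that $\varphi$ vanishes on $K^-$ or on $K^+$. We claim that
\begin{equation}\label{eq:cell}
\int_{\partial\Omega\cap\overline B}\varphi\dd\HH\le\int_{Z_B}|\nabla\varphi|\dd x+C(n)\,\eta\,\HH(\partial\Omega\cap\overline B).
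\end{equation}
By symmetry we may assume that $\varphi=0$ on $K^-$. For $y'\in D^+$, the semicircle
\[
\theta\mapsto(y_1\cos\theta,y_2,\dots,y_{n-1},y_1\sin\theta),\qquad0<\theta<\pi,
\]
lies in $\{|y|<r,\ y_n>0\}$ and joins $(y',0)$ to its mirror image. Its arc length element is $y_1\dd\theta$, and the volume element is $y_1\dd\theta\dd y'$. Integrating $|\nabla(\varphi\circ\Psi)|$ along these semicircles, we find
\[
I\coloneqq\int_{K^+}\varphi\dd\HH\le(1+\eta)\int_{D^+}\varphi(\Psi(y',0))\dd y'\le(1+\eta)^2\int_{Z_B}|\nabla\varphi|\dd x.
\]
Hence $I\le\int_{Z_B}|\nabla\varphi|+2\eta I$, and $I\le2\HH(\partial\Omega\cap\overline B)$. By \eqref{eq:area}, the part of $\partial\Omega\cap\overline B$ outside $K^+\cup K^-$ has measure at most $C(n)\eta|D|$. This proves \eqref{eq:cell}.

\medskip

\textit{Step 2: Summation over annuli.} Put $R_0=0$, and for $k\ge1$ choose $R_k\in[2^k,2^{k+1})$ with $\HH(\partial\Omega\cap\partial B_{R_k})=0$. Let
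\[
O_k\coloneqq\{R_{k-1}<|x|<R_k\}\setminus F,\qquad U_k\coloneqq\partial\Omega\cap O_k.
\]
Then $\HH(U_k)<\infty$. Let $\eta_k\in(0,\frac12)$, to be fixed shortly. Consider the closed balls $\overline B\subset O_k\cap N$ of Step 1 with $\eta=\eta_k$ and $r\le\eta_k$. Almost every point of $U_k$ is the centre of arbitrarily small such balls. By the Vitali covering theorem for Radon measures \cite[Theorem 2.8]{Mat}, there is a finite disjoint family $\mathcal B_k$ of them covering $U_k$ up to a set of $\HH$-measure at most $\eta_k$. Define
\[
f\coloneqq\sum_k\sum_{B\in\mathcal B_k}f_B,\qquad Z_k\coloneqq\bigcup_{B\in\mathcal B_k}Z_B,\qquad Z\coloneqq\bigcup_kZ_k.
\]
The sum is locally finite and its terms have disjoint supports. So $f$ is smooth, $|f|\le1$, and $f=0$ on $F$.

Let $R$, $u$, $\psi$ and $\varphi$ be as in the statement. The function $\varphi$ is admissible in $\Omega_R$ by Lemma \ref{lem:flux}. On $\partial\Omega\cap B_R$ it takes values in $[0,2]$, and it vanishes on $F$ and wherever $u=-1$. Therefore \eqref{eq:cell} applies to every ball of our families contained in $B_R$. For every $k$ with $R_k\le R$ we get
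\[
\int_{U_k}\varphi\dd\HH\le\int_{Z_k}|\nabla\varphi|\dd x+C(n)\eta_k\big(1+\HH(U_k)\big).
\]
By \eqref{eq:area} we also have $|Z_k|\le C(n)\eta_k\HH(U_k)$. Choose $\eta_k$ so that $C(n)\eta_k(1+\HH(U_k))\le2^{-k}$; this choice does not depend on $R$, $u$ or $\psi$. Then $|Z|\le1$, and
\begin{equation}\label{eq:trace}
\int_{\partial\Omega\cap B_R}\varphi\dd\HH\le\int_{Z\cap B_R}|\nabla\varphi|\dd x+1.
\end{equation}

\medskip

\textit{Step 3: Conclusion.} On $\{u>\psi\}$, inequality \eqref{eq:e5} and $|\nabla\psi|\le1$ give $Tu\cdot\nabla\varphi\ge|\nabla u|-2\ge|\nabla\varphi|-3$. Elsewhere $\nabla\varphi=0$ almost everywhere. Together with \eqref{eq:trace} this yields
\[
\int_{Z\cap B_R}Tu\cdot\nabla\varphi\dd x\ge\int_{\partial\Omega\cap B_R}\varphi\dd\HH-4.
\]
On the other hand, Lemma \ref{lem:flux} gives
\[
\int_{\Omega_R}Tu\cdot\nabla\varphi\dd x\le\int_{\partial\Omega\cap B_R}\varphi\dd\HH+\int_{\Omega\cap\partial B_R}\varphi\dd\HH.
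\]
Subtracting the first inequality from the second proves \eqref{eq:neumann}.
\end{proof}

To use \eqref{eq:neumann} we assign the values $\psi$ on the sphere. Given $f$, $\psi$ and $R=R_k$ as above, put $\zeta=\min\{1,\dist(\cdot,\partial\Omega)/\delta\}$, and let $u_R$ be the solution in $\Omega_R$ with boundary values $(1-\zeta)f+\zeta\psi$. If $\delta=\delta(R)>0$ is small enough, then
\begin{equation}\label{eq:approx}
|u_R|\le1,\qquad u_R=f\ \text{ on }\partial\Omega\cap B_R,\qquad\int_{\Omega\cap\partial B_R}|u_R-\psi|\dd\HH\le1.
\end{equation}
The same construction applies with $-f$ in place of $f$. The next proposition shows that, when \eqref{eq:volume} converges, a constant assigned in this way survives in the limit.

\begin{prop}\label{prop:irregular}
Assume that \eqref{eq:volume} converges. There is $f\in C^\infty(\R^n)$ with $|f|\le1$ such that, for every $c\in[-1,1]$, problem \eqref{DP} has a bounded solution with the value $c$ at $\infty$.
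\end{prop}
\begin{proof}
We may assume that $0\in\Omega$. Apply Proposition \ref{prop:data} with $F=\emptyset$ and
\[
N=\{x:\dist(x,\partial\Omega)<(1+|x|)^{-1}\}.
\]
Fix $c\in[-1,1]$, and let $u_R$, $R=R_k$, satisfy \eqref{eq:approx} with $\psi\equiv c$. By Lemma \ref{lem:compact}, a subsequence converges to a solution $u$ of \eqref{DP} with $|u|\le1$.

Add the inequalities \eqref{eq:neumann} for the pairs $(u_R,c)$ and $(-u_R,-c)$. By \eqref{eq:e4} with $\zeta=0$,
\[
\frac1{12}\int_{\Omega_R\setminus Z}\Phi(|\nabla u_R|)\dd x\le\int_{\Omega_R\setminus Z}Tu_R\cdot\nabla u_R\dd x\le9.
\]
Fix $\theta\in(0,1)$ and put $G=\theta\Omega$. By convexity, $\dist(G,\partial\Omega)\ge(1-\theta)\dist(0,\partial\Omega)>0$. Our choice of $N$ then makes $G\cap Z$ relatively compact in $\Omega$. By (B), $|\nabla u_R|$ is bounded on $G\cap Z$, uniformly for large $R$. Hence there is $K$, independent of $R$, such that
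\[
\int_{G_R}\Phi(|\nabla u_R|)\dd x+\int_{G\cap\partial B_R}|u_R-c|\dd\HH\le K\qquad\text{for all large }R=R_k.
\]
Since $|G_t|=\theta^nV(t/\theta)\ge\theta^nV(t)$, Lemma \ref{lem:anchor} applies to $G$ and $z=u_R-c$. Letting first $R\to\infty$ and then $m\to\infty$, we obtain $\fint_{G_{2^m}}|u-c|\dd x\to0$. By \eqref{eq:doubling} the same is true of the means over $G_t$ as $t\to\infty$. Finally, $|\Omega_t\setminus G|\le(1-\theta^n)V(t)$, so
\[
\limsup_{t\to\infty}\fint_{\Omega_t}|u-c|\dd x\le2(1-\theta^n).
\]
Letting $\theta\to1$ completes the proof.
\end{proof}

In the last two propositions $\Omega=\R^n_+$ and $n\ge3$. When the Wiener sum converges, we replace the constant $c$ by a barrier built from capacitary potentials of dyadic pieces, as in \cite{A07,AB}. A quadratic change of the barrier turns it into a supersolution of the minimal surface equation.

\begin{prop}\label{prop:thin}
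Assume that \eqref{eq:wiener} converges. There are $a>0$ and $f\in C^\infty(\R^n)$, with $|f|\le1$ and $f=0$ on $E^1\cap\partial\Omega$, such that \eqref{DP} has two bounded solutions $u^\pm$ with
\begin{equation}\label{eq:gap}
\liminf_{m\to\infty}\fint_{\Omega_{2^m}}(u^+-u^-)\dd x\ge2a.
\end{equation}
\end{prop}
\begin{proof}
\textit{Step 1: The sum of potentials.} Put
\[
\vartheta_0\coloneqq\hat R^{\overline B_1}+\sum_{k=1}^\infty\hat R^{E^2\cap A_k}.
\]
By Lemma \ref{lem:radius}, this is the Newtonian potential of a measure $\mu$ with $\int(1+|y|)^{2-n}\dd\mu<\infty$. It is therefore superharmonic. Its mean over $\partial B_t$ is a constant multiple of $\int\max\{t,|y|\}^{2-n}\dd\mu$, which tends to $0$. Moreover $\vartheta_0$ is even in $x_n$, and $\vartheta_0\ge1$ almost everywhere on $E^2$.

Let $\vartheta$ be the convolution of $\min\{\vartheta_0,1\}$ with a fixed radial mollifier supported in $B_1$. Then $\vartheta$ is smooth and even in $x_n$, and
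\[
0\le\vartheta\le1,\quad\Delta\vartheta\le0,\quad\vartheta=1\text{ on }E^1,\quad|\nabla\vartheta|+|D^2\vartheta|\le C(n),\quad\fint_{B_t}\vartheta\dd x\to0.
\]

\medskip

\textit{Step 2: A nonlinear supersolution.} Put $\psi\coloneqq-a(1-\vartheta)^2$ with $0<a\le1$. Then $\Delta\psi\le-2a|\nabla\vartheta|^2$, $|\nabla\psi|\le2a|\nabla\vartheta|$ and $|D^2\psi|\le Ca$. Consequently
\[
\sqrt{1+|\nabla\psi|^2}\,\Div T\psi=\Delta\psi-\frac{D^2\psi\,\nabla\psi\cdot\nabla\psi}{1+|\nabla\psi|^2}\le(-2a+Ca^3)|\nabla\vartheta|^2.
\]
Fix $a=a(n)$ so small that $\Div T\psi\le0$, $|\nabla\psi|\le1$ and $|D^2\psi|\le1$. By evenness, $|\partial_n\psi|\le|x_n|$. Also $\psi=0$ on $E^1$, and $\fint_{B_t}|\psi+a|\dd x\to0$.

\medskip

\textit{Step 3: Comparison.} Let $d(x')=(1+|x'|^2)^{-n/2}$; both $d$ and $|\nabla d|$ are integrable over $\R^{n-1}$. Apply Proposition \ref{prop:data} with $F=E^1\cap\partial\Omega$ and $N=\{|x_n|<d(x')\}$. Put
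\[
\chi\coloneqq\min\big\{1,(x_n/d(x')-1)_+\big\}.
\]
Then $\chi=0$ on $Z$, $\chi=1$ on $G\coloneqq\{x_n>2\}$, and $\int_\Omega(1-\chi)\dd x\le C$. The gradient of $\chi$ vanishes outside $\{d\le x_n\le2d\}$. On that set $|\nabla\chi\cdot T\psi|\le2+2|\nabla d|/d$, because $|\partial_n\psi|\le2d$. Therefore $\int_\Omega|\nabla\chi\cdot T\psi|\dd x\le C$.

Let $u_R$, $R=R_k$, satisfy \eqref{eq:approx}, and put $\varphi=(u_R-\psi)_+\le2$. The divergence theorem and $\Div T\psi\le0$ give
\begin{equation}\label{eq:super}
\int_{\Omega_R}\chi\,T\psi\cdot\nabla\varphi\dd x\ge-\int_{\Omega_R}\varphi\,|\nabla\chi\cdot T\psi|\dd x-\int_{\Omega\cap\partial B_R}\varphi\dd\HH\ge-C.
\end{equation}
Almost everywhere we have $Tu_R\cdot\nabla\varphi\ge-1$ by \eqref{eq:e5}, and $(Tu_R-T\psi)\cdot\nabla\varphi\ge\frac1{12}\Phi(|\nabla\varphi|)$ by \eqref{eq:e4}. Hence
\[
Tu_R\cdot\nabla\varphi\ge\tfrac1{12}\chi\,\Phi(|\nabla\varphi|)+\chi\,T\psi\cdot\nabla\varphi-(1-\chi).
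\]
Integrate over $\Omega_R\setminus Z$ and use \eqref{eq:neumann}, \eqref{eq:approx} and \eqref{eq:super}. We obtain $\int_{G_R}\Phi(|\nabla\varphi|)\dd x\le C$, with $C$ independent of $R$.

\medskip

\textit{Step 4: Conclusion.} Let $u^-$ be a subsequential limit of the $u_R$. Since $n\ge3$, Lemma \ref{lem:anchor} applies to $G$ and $z=\varphi$. It gives $\fint_{G_{2^m}}(u^--\psi)_+\dd x\to0$. As $|\Omega_t\setminus G|=o(V(t))$, Step 2 implies
\[
\limsup_{m\to\infty}\fint_{\Omega_{2^m}}u^-\dd x\le-a.
\]
The same argument with $-f$ in place of $f$ gives a solution $\tilde u$ with boundary values $-f$ and the same bound. Take $u^+=-\tilde u$.
\end{proof}

It remains to treat a divergent Wiener sum. The difference of two solutions satisfies a linear equation, but its ellipticity may degenerate near $\partial\Omega$, so the linear criterion of \cite{A12} does not apply. Instead we test with a Neumann Green function. The degenerate layer then contributes only an integrable error.

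\begin{prop}\label{prop:thick}
Assume that \eqref{eq:wiener} diverges, and let $f\in C_b(\partial\Omega)$ be uniformly continuous along $E$. If $u,v$ are solutions of \eqref{DP} with $|u|,|v|\le M$, then
\begin{equation}\label{eq:decay}
|u(x)-v(x)|\le C(n,M)\,x_n^{-1/3}\qquad\text{for all }x\in\Omega.
\end{equation}
If $n=3$, then $u=v$.
\end{prop}
\begin{proof}
Put $w=u-v$, $\sigma=Tu-Tv$, $e=\sigma\cdot\nabla w$ and $H=\{x_n>1\}$. By (B) and \eqref{eq:e2},
\begin{equation}\label{eq:elliptic}
|\nabla w|^2\le C(n,M,\delta)\,e\qquad\text{on }\{x_n\ge\delta\},\quad\text{for every }\delta>0.
\end{equation}
Write $w\sigma=\mathbf 1_Hw\nabla w+\rho$. We use \eqref{eq:e1} where $x_n\le1$, and \eqref{eq:e3}, \eqref{eq:grad} and \eqref{eq:elliptic} in $H$. This gives
\begin{equation}\label{eq:rho}
|\rho|\le C(1+x_n)^{-2}e^{1/2}\qquad\text{in }\Omega.
\end{equation}
Here and in Step 1, $C$ depends only on $n$ and $M$. Let $\tilde w(x)\coloneqq w(x',1+|x_n-1|)$ be the even extension of $w|_H$ to $\R^n$, and put
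\[
\ell\coloneqq\liminf_{R\to\infty}\fint_{B_R}\tilde w^2\dd x.
\]
Since $\tilde w$ is bounded, $\ell$ does not depend on the centre of the balls.

\medskip

\textit{Step 1: A mean value inequality.} For $r>0$ and $R\ge4r$, define
\[
\gamma(s)\coloneqq\frac1{n|B_1|}\int_s^\infty\Big(\min\{1,(t/r)^n\}-\min\{1,(t/R)^n\}\Big)t^{1-n}\dd t.
\]
The function $\gamma(|x|)$ is non-negative, of class $C^{1,1}$, and supported in $\overline B_R$. Its Laplacian is $\mathbf 1_{B_R}/|B_R|-\mathbf 1_{B_r}/|B_r|$. For $s\le R/2$ we have $\gamma(s)\ge C^{-1}(r+s)^{2-n}$ and $|\gamma'(s)|\le C(r+s)^{1-n}$. For $R/2\le s\le R$ we have $\gamma(s)\ge C^{-1}(R-s)^2R^{-n}$ and $|\gamma'(s)|\le C(R-s)R^{-n}$. In both cases
\begin{equation}\label{eq:gamma}
|\gamma'(s)|^2\le C\gamma(s)(r+s)^{-n}.
\end{equation}
Let $y\in\overline H$, and let $y^*$ be its reflection in $\partial H$. Put
\[
\Gamma(x)\coloneqq\gamma(|x-y|)+\gamma(|x-y^*|)\quad\text{in }\overline H,\qquad\Gamma(x)\coloneqq\Gamma(x',1)\quad\text{for }0\le x_n<1.
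\]
Then $\Gamma$ is Lipschitz with bounded support, and $\partial_n\Gamma=0$ on $\partial H$. By \eqref{eq:gamma}, $|\nabla\Gamma|^2\le C\,\Gamma\,(r+|x'-y'|)^{-n}$.

Test $\Div\sigma=0$ with $\Gamma\operatorname{sign}(w)(|w|-\tau)_+$, which has compact support in $\Omega$, and let $\tau\to0$. We find that $\int_\Omega\Gamma e$ is finite and
\[
\int_\Omega\Gamma e=-\int_\Omega w\,\sigma\cdot\nabla\Gamma=\frac12\int_Hw^2\Delta\Gamma-\int_\Omega\rho\cdot\nabla\Gamma.
\]
By reflection, $\int_Hw^2\Delta\Gamma=\fint_{B_R(y)}\tilde w^2-\fint_{B_r(y)}\tilde w^2$. By \eqref{eq:rho} and Young's inequality,
\[
\int_\Omega|\rho||\nabla\Gamma|\le\frac12\int_\Omega\Gamma e+C\int_\Omega(1+x_n)^{-4}(r+|x'-y'|)^{-n}\dd x\le\frac12\int_\Omega\Gamma e+\frac Cr.
\]
Therefore
\[
\int_\Omega\Gamma e\dd x+\fint_{B_r(y)}\tilde w^2\dd x\le\fint_{B_R(y)}\tilde w^2\dd x+\frac Cr.
\]
Let $R\to\infty$. The choice $r=1$, $y=(0,1)$ gives the first of the following conclusions, and dropping the first term gives the second:
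\begin{equation}\label{eq:mean}
\int_\Omega(1+|x|)^{2-n}e\dd x<\infty,\qquad\fint_{B_r(y)}\tilde w^2\dd x\le\ell+\frac Cr\quad(y\in\overline H,\ r>0).
\end{equation}

\medskip

\textit{Step 2: The Wiener sum forces $\ell=0$.} Suppose that $\ell>0$, and put $\varepsilon=\ell/(4M)$. Apply Lemma \ref{lem:modulus} to $u$ and $v$ at the points of $E$. Since $f$ is uniformly continuous along $E$, there is $\delta>0$ with $|w|\le\varepsilon$ on $\Omega\cap E^{2\delta}$. The function
\[
z(x)\coloneqq\big(|w(x',|x_n|+\delta)|-\varepsilon\big)_+
\]
is locally Lipschitz in $\R^n$ and vanishes on $E^\delta$. By \eqref{eq:elliptic} and \eqref{eq:mean},
\begin{equation}\label{eq:weighted}
\int_{\R^n}(1+|x|)^{2-n}|\nabla z|^2\dd x<\infty.
\end{equation}
The means over $B_R$ of $|\tilde w|$ and of $|w(x',|x_n|+\delta)|$ both differ from $\fint_{\Omega_R}|w|$ by $O(1/R)$. Also $|\tilde w|\ge\tilde w^2/(2M)$. Hence $m_k\coloneqq\fint_{B_{2^{k+1}}}z$ satisfies $\liminf m_k\ge2\varepsilon-\varepsilon=\varepsilon$.

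Let $\eta_k$ be a cut-off function equal to $1$ on $\overline B_{2^k}$, supported in $\overline B_{2^{k+1}}$, with $|\nabla\eta_k|\le2^{-k}$. For large $k$, the function $\eta_k(m_k-z)/m_k$ equals $1$ on $E^\delta\cap A_k$. The Poincar\'e inequality gives
\[
\capac(E^\delta\cap A_k)\le\frac{C(n)}{\varepsilon^2}\int_{B_{2^{k+1}}}|\nabla z|^2\dd x.
\]
Multiply by $2^{-k(n-2)}$ and sum over large $k$. Since $n\ge3$, the right-hand side is bounded by a multiple of the integral in \eqref{eq:weighted}. By Lemma \ref{lem:radius}, \eqref{eq:wiener} converges, which is a contradiction.

\medskip

\textit{Step 3: Conclusion.} Let $y_n\ge8$ and $r=y_n^{2/3}\le y_n/2$. Then $B_r(y)\subset H$, and $|\nabla w|\le C/y_n$ in this ball by \eqref{eq:grad}. From \eqref{eq:mean} with $\ell=0$ we get
\[
|w(y)|\le Cr^{-1/2}+Cr/y_n\le Cy_n^{-1/3}.
\]
For $y_n<8$ this bound follows from $|w|\le2M$. This proves \eqref{eq:decay}.

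Now let $n=3$ and $h>0$. The slab $G=\{0<x_3<h\}$ satisfies $|G_t|\le\pi ht^2$, and $|u-v|\le Ch^{-1/3}$ on $\partial G$. By Proposition \ref{prop:parabolic} the same bound holds in $G$. Letting $h\to\infty$ gives $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (3) and (4) are equivalent by the monotonicity of $V$. If the sum diverges, Propositions \ref{prop:dichotomy} and \ref{prop:parabolic} show that $\infty$ is regular, and then no function $f$ as in (2) exists. If it converges, Proposition \ref{prop:irregular} provides such a function. Solutions with different values at $\infty$ are distinct, so $\infty$ is irregular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
If \eqref{eq:wiener} diverges, Proposition \ref{prop:thick} gives (2). For $n=3$ it also gives (3), existence being part of Proposition \ref{prop:dichotomy}. If \eqref{eq:wiener} converges, the function $f$ of Proposition \ref{prop:thin} vanishes on $E^1\cap\partial\Omega$ and is therefore uniformly continuous along $E$. By \eqref{eq:gap}, both (2) and (3) fail for this $f$. By Proposition \ref{prop:dichotomy}, it has infinitely many bounded solutions.
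\end{proof}

\end{document}
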